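\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}

\title{Simpler Exact and Approximation Algorithms for\\ Many-To-Many Point Matching in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ and $T$ be planar point sets with $n$ points in all. We want to cover every point by pairs from $S\times T$ of minimum total length. Bandyapadhyay, Maheshwari and Smid showed that this takes $O(n^2\,\poly(\log n))$ time exactly, and $O(n^{3/2}\,\poly(\log n,1/\epsilon))$ time within a factor $1+\epsilon$. We give short proofs of both results. The approximation algorithm is a three-step loop that runs $O(n/\epsilon)$ times. It is deterministic, needs only range trees, and takes $O(\epsilon^{-3/2}n\log^2 n)$ time. The exact algorithm is the Hungarian method on the input points. The only geometric tool it needs is the static weighted Voronoi diagram, where the original proof relies on dynamic structures built from shallow cuttings.
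\end{abstract}

\section{Introduction}

An \emph{edge cover} of a graph is a set of edges that touches every vertex. Edge covers of the complete bipartite graph on two point sets $S$ and $T$ are called \emph{many-to-many matchings}. In the \emph{minimum-cost many-to-many matching} problem, a pair $(u,v)$ costs its Euclidean length $d(u,v)$, and we look for a cover of least total cost. We write $n=|S|+|T|$.

Eiter and Mannila~\cite{EM} used the optimal cost as a distance between point sets. Colannino et al.~\cite{Col} computed it in $O(n\log n)$ time on a line and asked about the plane. Bandyapadhyay, Maheshwari and Smid~\cite{BMS} answered with the two bounds quoted in the abstract. Both of their algorithms find a perfect matching in a graph with two copies of each point. The exact one uses the randomized dynamic closest pair structure of Kaplan et al.~\cite{Kap}, so its time bound holds in expectation. The approximate one rounds the costs and implements the Gabow--Tarjan scaling algorithm on bi-clique covers.

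Castro et al.~\cite{Cas} gave an $O(n^{5/2}\log n)$ time exact algorithm that does not copy the points, and Park and Oh~\cite{PO} gave a subquadratic one for bounded integer coordinates. Bandyapadhyay and Xue~\cite{BX} obtained a $(1+\epsilon)$-approximation in $O_\epsilon(n\log n)$ time in any fixed dimension. It combines two shifting arguments with integer programming, and does not give a polynomial dependence on $1/\epsilon$. Oh, Park and Song~\cite{OPS} recently reached $O(n\,\poly(\log n,1/\epsilon))$ time for the more general problem of matching with penalties. Their randomized algorithm extends the augmenting path framework of Raghvendra and Agarwal to a doubled graph over a random split-tree.

\subsection{Our Results and Techniques}

We reprove both results of~\cite{BMS}. We get an exact algorithm with expected running time $O(n^2\log^{10}n)$, and a deterministic $(1+\epsilon)$-approximation with running time $O(\epsilon^{-3/2}n\log^2n)$.

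Both algorithms let each point of $S$ choose a point of $T$. A point $v\in T$ attracts choices by offering a reward, which starts at the distance $r(v)$ from $v$ to $S$ and falls when points compete for $v$. One lemma in Section~\ref{sec:prelim} bounds the cost of the outcome. In Section~\ref{sec:exact} we lower the rewards by exactly the right amounts. In Section~\ref{sec:approx} we simply lower the reward of $v$ in steps of about $\epsilon\,r(v)$. Each reward then falls $O(1/\epsilon)$ times, and the total error is at most $\epsilon\sum_v r(v)\le\epsilon\,\OPT$. This needs no augmenting paths, scaling, shifting or auxiliary graph.

Section~\ref{sec:ds} supplies the data structures. There we replace the structure of~\cite{Kap} by a short argument about Voronoi diagrams of randomly colored points. A reader who is content to cite~\cite{Kap}, as~\cite{BMS} does, can skip Section~\ref{sec:cp}. We make no attempt to optimize the logarithmic factors, and the best dynamic structures give smaller ones (see~\cite{Wang}).

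Many of the ingredients are known. Charging an uncovered point its nearest neighbor distance is the classical reduction to matching (see~\cite{BX,Cas,HP}), and $\sum_v r(v)\le\OPT$ is the bound behind the $2$-approximation in~\cite{BMS}. Section~\ref{sec:exact} is the Hungarian method, driven by closest pairs as in Vaidya~\cite{Vai}. Castro et al.~\cite{Cas} already ran it with dual variables bounded by nearest neighbor distances. The loop in Section~\ref{sec:approx} is an auction in the sense of Bertsekas~\cite{Ber}; see~\cite{BCT} for auctions with multiple assignments. Its closest precursors are the multiplicative auction of Zheng and Henzinger~\cite{ZH} and the result of Huang and Pettie~\cite{HP} that the reduction to matching preserves approximation. Those works take time at least linear in the number of edges, which is quadratic here. Approximating $d$ by a polygonal norm is standard. Section~\ref{sec:cp} follows Chan's scheme~\cite{Chan,Chan2} of setting aside heavily used sites and reinserting sites after deletions. What we add is the auction with step proportional to $r(v)$, which makes the number of bids independent of the number of edges, and the coloring argument that takes the place of shallow cuttings.

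\section{Preliminaries}\label{sec:prelim}

We work in the real RAM, with constant-time algebraic operations on $O(1)$ numbers. The sets $S$ and $T$ are nonempty, and their points are treated as distinct even if their locations coincide. \emph{With high probability} means with probability at least $1-n^{-\gamma}$, for any constant $\gamma$ fixed in advance.

In this section $c\colon S\times T\to\mathbb R_{\ge0}$ is any cost function, and $\OPT_c$ is the minimum cost of a many-to-many matching. We write $\OPT$ for $\OPT_d$. For $v\in T$, let $r(v)=\min_{u\in S}c(u,v)$.

An \emph{assignment} is a partial map $f$ from $S$ to $T$. The points of $f^{-1}(v)$ are the \emph{occupants} of $v$, and $v$ is \emph{empty} if it has none. If every point of $S$ is assigned, we get a many-to-many matching $M_f$ by taking all pairs $(u,f(u))$ and covering each empty $v$ by a pair of cost $r(v)$.

Each $v\in T$ also has a \emph{reward} $y(v)$ with $0\le y(v)\le r(v)$. We call $(f,y)$ \emph{valid} if
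\[
y(v)=r(v)\ \text{ whenever $v$ is empty,}\qquad
y(v)=0\ \text{ whenever $v$ has two or more occupants.}
\]
Both algorithms start from the valid pair in which nothing is assigned and $y=r$. For $u\in S$, define
\[
y(u)=\min_{v\in T}\bigl(c(u,v)-y(v)\bigr).
\]
If $u$ is assigned, its \emph{slack} is $s(u)=c(u,f(u))-y(f(u))-y(u)\ge0$. It measures how far $f(u)$ is from being a best choice for $u$.

\begin{lemma}\label{lem:dual}
We have $\sum_{v\in T}r(v)\le\OPT_c$. If $(f,y)$ is valid and every point of $S$ is assigned, then $c(M_f)\le\OPT_c+\sum_{u\in S}s(u)$.
\end{lemma}

\begin{proof}
Since $y(v)\le r(v)\le c(u,v)$, all values of $y$ on $S\cup T$ are nonnegative. Summing $y(u)+y(v)\le c(u,v)$ over the pairs of an optimal solution therefore gives $\sum_{x\in S\cup T}y(x)\le\OPT_c$. The choice $y=r$ on $T$ proves the first claim. For the second, validity gives
\[
c(M_f)=\sum_{u\in S}\bigl(s(u)+y(u)+y(f(u))\bigr)+\sum_{v\text{ empty}}y(v)
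=\sum_{u\in S}s(u)+\sum_{x\in S\cup T}y(x),
\]
because the only rewards counted more than once are zero.
\end{proof}

\section{An Exact Algorithm}\label{sec:exact}

\begin{theorem}\label{thm:exact}
A minimum-cost many-to-many matching of $n$ points in the plane can be computed in $O(n^2\log^{10}n)$ expected time.
\end{theorem}

We take $c=d$ and compute $r$ by brute force. We assign the points of $S$ one per phase, keeping $(f,y)$ valid and all slacks zero. By Lemma~\ref{lem:dual}, the final $M_f$ is optimal.

Consider the phase for an unassigned point $u_0$. Define a directed graph on $S\cup T\cup\{\tau\}$ with the following arcs, all of nonnegative length:
\begin{itemize}
\item $u\to v$, of length $\ell(u,v)=d(u,v)-y(u)-y(v)$, for all $u\in S$ and $v\in T$;
\item $f(u)\to u$, of length $0$, for each assigned $u$;
\item $v\to\tau$ for each $v\in T$, of length $0$ if $v$ is empty and $y(v)$ otherwise.
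\end{itemize}
Let $\lambda(x)$ be the distance from $u_0$ to $x$, and let $p(x)=\max\{0,\lambda(\tau)-\lambda(x)\}$. Take a simple shortest path $P=u_0,v_0,u_1,v_1,\dots,u_j,v_j,\tau$. The phase sets $f'(u_i)=v_i$ for $0\le i\le j$, keeps the rest of $f$, and sets $y'(v)=y(v)-p(v)$ for all $v\in T$.

\begin{lemma}
The pair $(f',y')$ is valid and all its slacks are zero.
\end{lemma}

\begin{proof}
An arc $x\to x'$ of length $\ell$ satisfies $p(x)\le\ell+p(x')$, with equality if it lies on $P$. For the arcs into $\tau$, this says that $p(v)=0$ if $v$ was empty and $p(v)\le y(v)$ otherwise. So rewards stay in range, and empty points keep theirs. The number of occupants changes only at $v_j$, where it grows by one. If $v_j$ was not empty, equality on $P$ gives $y'(v_j)=0$. Hence $(f',y')$ is valid.

For $u\in S$ and $v\in T$ we have
\[
d(u,v)-y'(v)=y(u)+\ell(u,v)+p(v)\ge y(u)+p(u).
\]
The right side does not depend on $v$, so it suffices to have equality for $v=f'(u)$. This holds if $u$ is on $P$. Any other assigned $u$ has $\ell(u,f(u))=s(u)=0$. It also has $p(u)=p(f(u))$, since the only arc into $u$ comes from $f(u)$ and has length $0$.
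\end{proof}

To find the distances we use the following data structure, which is built in Section~\ref{sec:cp}.

\begin{lemma}\label{lem:cp}
Let each $v\in T$ have a weight $w(v)$, and start with $R=\emptyset$ and $B=T$. Consider $O(n)$ operations, each of which inserts a point $u\in S$ into $R$ with a weight $w(u)$, deletes a point from $B$, or asks for a \emph{closest pair}, that is, a pair $(u,v)\in R\times B$ minimizing $d(u,v)-w(u)-w(v)$. They can be executed online in $O(n\log^{10}n)$ total time, so that with high probability all answers are correct.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In each phase, run Dijkstra's algorithm from $u_0$, ignoring $\tau$. Let $R$ be the settled points of $S$, with $w(u)=y(u)-\lambda(u)$. Let $B$ be the unsettled points of $T$, with $w(v)=y(v)$. Here $y(u_0)$ is found by a scan, and $y(u)=d(u,f(u))-y(f(u))$ for assigned $u$. Since $\lambda(u)+\ell(u,v)=d(u,v)-w(u)-w(v)$, a closest pair $(u,v)$ gives the next point $v$ to settle, its distance, and its predecessor. We delete $v$ from $B$ and insert its occupants into $R$, at the same distance. When $B$ is empty, a scan of $T$ gives $\lambda(\tau)$ and $P$.

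Thus all phases together take $O(n^2\log^{10}n)$ time, and they succeed with high probability. We check validity and the slacks of the result in $O(n^2)$ time, and start over if the run has failed.
\end{proof}

\section{A $(1+\epsilon)$-approximation}\label{sec:approx}

\begin{theorem}\label{thm:approx}
For $0<\epsilon\le1$, a many-to-many matching of cost at most $(1+\epsilon)\OPT$ for $n$ points in the plane can be computed deterministically in $O(\epsilon^{-3/2}n\log^2n)$ time.
\end{theorem}

We first describe the algorithm for an arbitrary cost function $c$ and an integer $k\ge1$.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\textbf{The auction.} Start with nothing assigned and $y=r$. While some $u\in S$ is unassigned:
\begin{enumerate}
\item Find a point $v\in T$ minimizing $c(u,v)-y(v)$.
\item If $y(v)>0$ and $v$ has an occupant, \emph{evict} (unassign) it and decrease $y(v)$ by $r(v)/k$.
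\item Assign $u$ to $v$.
\end{enumerate}
Return $M_f$.
}}
\medskip

\begin{lemma}\label{lem:auction}
The auction stops after at most $kn$ iterations, and $c(M_f)\le(1+1/k)\OPT_c$.
\end{lemma}

\begin{proof}
Each $y(v)$ stays a nonnegative integer multiple of $r(v)/k$. It equals $r(v)$ until $v$ is first chosen, and $v$ is never empty after that. Moreover, $v$ can have a second occupant only if $y(v)=0$. So $(f,y)$ stays valid. There are at most $k$ evictions at each $v$, and hence at most $|S|+k|T|\le kn$ iterations.

Just after $u$ is assigned to $v$, its slack is at most $r(v)/k$ if it evicted a point, and zero otherwise. While $u$ stays at $v$, the reward $y(v)$ does not change and the other rewards can only fall, so the slack of $u$ does not grow. An eviction leaves the newcomer alone at $v$, so at most one final occupant of $v$ arrived by an eviction. Therefore $\sum_u s(u)\le\sum_v r(v)/k$, and the two parts of Lemma~\ref{lem:dual} finish the proof.
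\end{proof}

To make step 1 fast, we replace the circle by a regular polygon. Let $m$ be the smallest power of two with $m\ge5/\sqrt\epsilon$. Let $a_1,\dots,a_m$ be equally spaced unit vectors, and define
\[
c(u,v)=\max_{i}\,\langle a_i,v-u\rangle .
\]
This function is symmetric. Since $\cos(\pi/m)\ge1-\pi^2/(2m^2)\ge1-\epsilon/4$, it satisfies $c\le d\le(1+\epsilon/3)\,c$. The next lemma is proved in Section~\ref{sec:bc}.

\begin{lemma}\label{lem:bc}
A set of at most $n$ points $v$ with rewards $y(v)$ can be preprocessed in $O(mn\log n)$ time so that each of the following takes $O(m\log^2n)$ time: changing a reward, and finding a point $v$ that minimizes $c(u,v)-y(v)$ for a given point $u$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Lemma~\ref{lem:bc} to $S$ with zero rewards to find every $r(v)$ and a pair that attains it. Then apply it to $T$ and run the auction with $k=\lceil3/\epsilon\rceil$. The total time is $O(kmn\log^2n)=O(\epsilon^{-3/2}n\log^2n)$. By Lemma~\ref{lem:auction},
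\[
d(M_f)\le(1+\epsilon/3)\,c(M_f)\le(1+\epsilon/3)^2\,\OPT_c\le(1+\epsilon)\,\OPT.\qedhere
\]
\end{proof}

\section{Data Structures}\label{sec:ds}

\subsection{The Auction Data Structure}\label{sec:bc}

A two-level range tree~\cite[Chapter~5]{Book} on $n$ points with keys is built in $O(n\log n)$ time. If each node of the second level stores the minimum key below it, then we can change a key, or find the point of minimum key in a quadrant, in $O(\log^2n)$ time.

\begin{proof}[Proof of Lemma~\ref{lem:bc}]
Let $K_i$ be the cone of vectors within angle $\pi/m$ of $a_i$. These cones cover the plane, and for $v\in u+K_i$ we have
\[
c(u,v)-y(v)=\bigl(\langle a_i,v\rangle-y(v)\bigr)-\langle a_i,u\rangle .
\]
In coordinates whose axes are the two sides of $K_i$, the set $u+K_i$ is a quadrant. For each $i$, keep a range tree in these coordinates with keys $\langle a_i,v\rangle-y(v)$. A query takes the best of the answers from the $m$ trees, and a change of reward changes one key in each tree.
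\end{proof}

\subsection{The Closest Pair Data Structure}\label{sec:cp}

This subsection is used only by the exact algorithm. A \emph{site} is a point $h$ with a weight $w(h)$, and its distance from a point $x$ is $\delta(x,h)=d(x,h)-w(h)$. The words \emph{nearer} and \emph{nearest} refer to $\delta$. In a set $C$ of sites, the \emph{cell} of $h$ is the closed, possibly empty, set of points for which $h$ is a nearest site.

Every test below involves $O(1)$ weighted points. By symbolic perturbation of coordinates and weights~\cite{Yap}, we may thus assume general position. In particular, closest pairs are unique, no input point is equidistant from two sites, and cells that meet share an edge. A closest pair after the perturbation is also one before it. We use the following classical result.

\begin{fact}[\cite{For,EGS}]\label{fact:vor}
The nonempty cells of $C$ are connected and form a planar subdivision of size $O(|C|)$, the \emph{weighted Voronoi diagram}. It can be built in $O(|C|\log|C|)$ time, together with a structure that finds the site nearest to a query point in $O(\log|C|)$ time.
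\end{fact}

Let $N(C)$ be the graph on $C$ in which two sites are adjacent if their cells meet or one of them lies in the cell of the other.

\begin{observation}\label{obs:N}
\textup{(i)} $N(C)$ has at most $4|C|$ edges and can be built in $O(|C|\log|C|)$ time.
\textup{(ii)} Adding a site to $C$ increases the degree of each old site by at most one.
\textup{(iii)} If $h\in C$ is not the site nearest to $u\in S$, then some neighbor of $h$ is nearer to $u$ than $h$ is.
\end{observation}

\begin{proof}
Part (i) follows from planarity and Fact~\ref{fact:vor}, as each site lies in just one cell. Adding a site only shrinks the old cells, so it creates no edge between old sites; this gives (ii). For (iii), walk straight from $h$ to $u$, and let $x$ be the first point in the cell of a site $g\ne h$. Either $x=h$ or $x$ is also in the cell of $h$, so $g$ is a neighbor of $h$. Finally, $\delta(u,g)\le d(u,x)+\delta(x,g)\le d(u,x)+\delta(x,h)=\delta(u,h)$, and there are no ties.
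\end{proof}

By (iii), a site can become the nearest one only after one of its neighbors is deleted. However, a deleted site may have very many neighbors. The next lemma gives a substitute for $N(C)$ without this defect.

\begin{lemma}\label{lem:guard}
Given a set $X$ of at most $n$ sites, we can compute in $O(|X|\log^3n)$ time a partition of $X$ into $O(\log n)$ parts and a relation ``$g$ guards $h$'' on $X$, in which each site guards $O(\log^5n)$ sites. With high probability, for all $u\in S$ and $h\in X$, either $h$ is the site nearest to $u$ in its part, or some guard of $h$ is nearer to $u$ than $h$ is.
\end{lemma}

\begin{proof}
Let $L=\lceil\log_2n\rceil$, $t=\kappa L^2$ and $D=16t$, where $\kappa$ is a large integer constant. Start with $Y=X$ and repeat the following round $t$ times.
\begin{quote}
Pick $q$ uniformly from $\{1,2,4,\dots,2^{L-1}\}$. Color the sites of $Y$ independently and uniformly with $q$ colors, and build $N(C)$ for each color class $C$. Each site of degree at most $D$ becomes a guard of all its neighbors. Then each site of degree at least $D$ leaves $Y$.
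\end{quote}
A site of degree exactly $D$ does both. By Observation~\ref{obs:N}(i), at most $8|X|/D$ sites leave in a round, so at least half of $X$ remains at the end. The final $Y$ is the first part, and we recurse on $X\setminus Y$. Each site guards at most $tD$ sites per level of the recursion. This gives the bounds on the time, the parts and the guards.

Fix $u$ and $h$. If $h$ is in $Y$ and has no guard nearer to $u$, let $W$ be the set of sites of $Y$ that are nearer to $u$ than $h$ is. Otherwise let $W=\emptyset$. The set $W$ only shrinks. We claim that a round which starts with $|W|=z\ge1$ decreases $|W|$ by at least $z/(8L)$ in expectation.

With probability $1/L$ we have $q\le z<2q$. Condition on this, and reveal the colors of all sites except $h$. Call a color \emph{used} if it occurs in $W$. Each color is used with probability $1-(1-1/q)^z\ge1/2$, so the expected number of used colors is at least $q/2\ge z/4$.

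Let $C$ be the class of a used color, without $h$. By Observation~\ref{obs:N}(iii), $h$ has a neighbor $g\in W$ in $N(C\cup\{h\})$; fix one. Call the color \emph{good} if $g$ has degree at most $D$ in this graph, and \emph{bad} otherwise.
\begin{itemize}
\item If the color is bad, then by Observation~\ref{obs:N}(ii) the site $g$ leaves $Y$ whatever color $h$ receives. So $|W|$ drops by at least the number of bad colors.
\item If $h$ receives a good color, it gains a guard in $W$, and $|W|$ drops by $z\ge q$. So the expected drop is at least the number of good colors.
\end{itemize}
The expected drop is therefore at least half the number of used colors. Averaging over the revealed colors gives at least $z/8$, and the claim follows.

After $t$ rounds, $\Pr[W\ne\emptyset]\le\mathbb E|W|\le n\,e^{-\kappa L/8}$. If $h$ is in the final $Y$, then $W=\emptyset$ is exactly the required property. A union bound over $u$, $h$ and the levels of the recursion completes the proof.
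\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cp}]
We store the sites of $B$ in \emph{blocks}, using the logarithmic method~\cite{BS}. Inserting a site creates a block of rank $0$. Two blocks of equal rank are replaced by one of the next rank, built from scratch on the union of their undeleted sites. A site may be inserted many times and may lie in several blocks. Initially we insert each point of $T$. To build a block, we apply Lemma~\ref{lem:guard} with fresh randomness and construct the Voronoi diagram of each part.

We store $R$ by the same method, with one Voronoi diagram for each of its blocks. Insertions into $R$ and nearest site queries in $R$ then take $O(\log^2n)$ amortized time. Below, ``block'' always means a block of $B$. Finally, we keep a heap of pairs $(u,h)$ with key $d(u,h)-w(u)-w(h)$, under the following rules.
\begin{enumerate}
\item When a block is built and $R\neq\emptyset$, push $(u,h)$ for each of its sites $h$, where $u$ is the site of $R$ nearest to $h$.
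\item When $u$ is inserted into $R$, push $(u,h)$ for each part of each block, where $h$ is the site of that part nearest to $u$, whether deleted or not.
\item To delete $g$, mark it as deleted, list the undeleted sites that it guards in any current block, and insert these sites again.
\item To answer a query, pop pairs until the top pair has an undeleted site, and report that pair. Report failure if the heap runs out.
\end{enumerate}

\emph{Time.} There are $O(n^2)$ insertions of sites, and hence $O(\log n)$ blocks at any moment. So a deletion causes $O(\log^6n)$ insertions, and the total number of insertions is in fact $I=O(n\log^6n)$. A block of rank $i$ has at most $2^i$ sites, and at most $I/2^i$ such blocks are built. Building a block, including rule 1, takes $O(\log^3n)$ time per site, for a total of $O(I\log^4n)=O(n\log^{10}n)$. Rule 2 takes $O(\log^3n)$ time per point, and pops are charged to pushes.

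\emph{Correctness.} With high probability, the conclusion of Lemma~\ref{lem:guard} holds for every block ever built. Let $(u,h)$ be the current closest pair. It suffices to show that it has been pushed, since it cannot have been popped. Among the current blocks that contain $h$, let $X$ be the one built last.

Suppose that $X$ was built after $u$ was inserted. As $R$ only grows, $u$ was then the site of $R$ nearest to $h$, and rule 1 pushed $(u,h)$. Otherwise, $X$ existed when $u$ was inserted. No guard of $h$ in $X$ has been deleted, because rule 3 would then have put $h$ into a later block. So these guards are all in $B$, and none of them is nearer to $u$ than $h$ is. By Lemma~\ref{lem:guard}, $h$ is the site nearest to $u$ in its part of $X$, and rule 2 pushed $(u,h)$.
\end{proof}

\end{document}
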